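\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Three-Point Proof that Linear Models\\ are Most Favorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Courtade proved a nonasymptotic minimax lower bound for generalized linear models, which the Gaussian linear model attains up to a constant. We give a short, self-contained proof of their theorem. It applies the arithmetic--geometric mean inequality to the likelihoods of three equally spaced parameters, and then averages over a grid. No Fisher information, entropy, divergence or hypothesis test is needed, and the constant improves from $1/(\pi e^3)$ to $1/3$.
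\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

In a generalized linear model (GLM), independent observations are drawn from an exponential family whose natural parameters depend linearly on an unknown vector $\theta\in\R^d$. Let $M\in\R^{n\times d}$ be a fixed design matrix with rows $m_1,\dots,m_n$. In canonical form, the observation $X\in\R^n$ has the probability density
\begin{equation}\label{eq:glm}
f(x;\theta)=\prod_{j=1}^n h(x_j)\exp\left(\frac{x_j\langle m_j,\theta\rangle-\Phi(\langle m_j,\theta\rangle)}{s(\sigma)}\right)
\end{equation}
with respect to $\lambda^n$, for some $\sigma$-finite measure $\lambda$ on $\R$. The function $h\ge0$, the cumulant function $\Phi$ and the scale $s(\sigma)>0$ are known. Linear regression with Gaussian noise and logistic regression are the basic examples. We ask how accurately $\theta$ can be estimated when it lies in the Euclidean unit ball.

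\begin{definition}
The $L_2$ minimax risk of the model \eqref{eq:glm} is
\[
R^*(h,\Phi,M,s(\sigma)):=\inf_{\hat\theta}\sup_{\|\theta\|_2\le1}\E_\theta\|\hat\theta(X)-\theta\|_2^2 .
\]
Here $\hat\theta$ ranges over all measurable maps from $\R^n$ to $\R^d$, and $\E_\theta$ denotes expectation under $f(\cdot;\theta)$.
\end{definition}

The only hypothesis is an upper bound on curvature.

\begin{assumption}\label{ass:curv}
The function $\Phi:\R\to\R$ is twice differentiable, and $\Phi''\le L$ for a constant $L>0$.
\end{assumption}

Our purpose is to give a simple proof of the main theorem of Lee and Courtade \cite{LC}, in the following form.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:curv}, for every design $M$,
\[
R^*(h,\Phi,M,s(\sigma))\ge\frac13\min\left(\frac{s(\sigma)}{L}\tr\big((M^\top M)^{-1}\big),1\right),
\]
where the trace is read as $+\infty$ if $M^\top M$ is singular.
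\end{theorem}

\begin{remark}
The theorem is stated in \cite{LC} with an unspecified universal constant, and a remark there gives the value $1/(\pi e^3)\approx1/63$.
\end{remark}

It is convenient to abbreviate
\begin{equation}\label{eq:AT}
A:=\frac{L}{s(\sigma)}M^\top M,\qquad T:=\tr(A^{-1})\in(0,+\infty],
\end{equation}
so that the theorem reads $R^*\ge\frac13\min(T,1)$.

To see that this order cannot be improved, consider the linear model $X=LM\theta+Z$ with $Z\sim N(0,Ls(\sigma)I)$, which has the form \eqref{eq:glm} with $\Phi(\eta)=L\eta^2/2$. Write $R^*_{\mathrm{lin}}$ for its minimax risk. The estimator $\hat\theta=0$ has risk at most $1$. When $T<\infty$, the least squares estimator $L^{-1}(M^\top M)^{-1}M^\top X$ is unbiased with covariance $A^{-1}$, and so has risk $T$. Hence $R^*_{\mathrm{lin}}\le\min(T,1)$, and we recover the comparison of \cite{LC} with an explicit factor.

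\begin{corollary}
Every GLM \eqref{eq:glm} satisfying Assumption~\ref{ass:curv} has
\[
R^*(h,\Phi,M,s(\sigma))\ge\tfrac13R^*_{\mathrm{lin}},
\]
where the linear model has the same $M$, $s(\sigma)$ and $L$.
\end{corollary}

\subsection{Related Work}

The closest work is the original proof in \cite{LC}. It places a uniform prior on a box aligned with the eigenvectors of $M^\top M$, and bounds the error in each coordinate through mutual information. The latter is controlled by an inequality of Aras, Lee, Pananjady and Courtade \cite{ALPC}, which rests on logarithmic Sobolev inequalities. Two further lemmas compare Fisher informations and select the sides of the box by a case analysis. We keep from \cite{LC} the idea of a product prior in the eigenbasis, with widths proportional to the inverse singular values of $M$, but use none of these three results. The information-theoretic approach is developed further in \cite{LC2,Lee}. Earlier minimax bounds for sparse GLMs are due to Abramovich and Grinshtein \cite{AG}.

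Two classical methods also lead to Theorem~\ref{thm:main} up to a constant, and are the natural benchmarks for simplicity. The first is the van Trees inequality \cite{GL} with a squared-cosine prior on each side of a box. Written out in full, this needs the mean and variance of the score, an integration by parts, the Cauchy--Schwarz inequality and the Fisher information of the prior. (In return it gives the sharp constant as $T\to0$, which our argument does not.) The second is Assouad's method \cite{Assouad,Tsybakov}; see \cite{RVSP} for a recent application to logistic regression with missing covariates. It reduces estimation to binary tests, bounds the testing errors through a divergence, and then estimates that divergence.

Both methods pass through an integrated measure of information, which must be related to the risk and also computed for the model. The proof below has no such intermediate quantity. With a third test point placed midway between the usual two, the required inequality holds for each $x$ separately, and the only integral to evaluate is $\int f\,d\lambda^n=1$.

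The ingredients have precedents. Averaging one coordinate at a time is Assouad's device, and lower bounds from inscribed boxes go back at least to Donoho, Liu and MacGibbon \cite{DLM}. Merhav \cite{Merhav} obtains minimax bounds by combining the risks at a few test points and estimating the integrand pointwise. Geometric means of likelihoods appear in two-point Hellinger bounds \cite{Tsybakov} and in the Weiss--Weinstein bound \cite{WW}. Finally, Lemma~\ref{lem:three} can be viewed as a discrete relative of the fact that a density $e^{-V}$ on $\R$ with $V''\le a$ has variance at least $1/a$; see, e.g., \cite{CP}. We are not aware of an earlier appearance of the lemma itself.

\subsection{Organization}
Section~\ref{subsec:prelim} establishes the three-point inequality, and Section~\ref{subsec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{subsec:remarks}, which is not needed for the proof, recovers the two extensions noted in \cite{LC}.

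\section{Derivation of the Minimax Bound}
\label{sec:derivation}

Fix an estimator $\hat\theta$. For a unit vector $v\in\R^d$, denote its risk in the direction $v$ by
\[
r_v(\theta):=\E_\theta\big[\langle v,\hat\theta(X)-\theta\rangle^2\big]\in[0,+\infty].
\]

\subsection{Preliminaries}\label{subsec:prelim}

By Assumption~\ref{ass:curv}, the function $\eta\mapsto L\eta^2/2-\Phi(\eta)$ is convex, so for all real $\eta$ and $\delta$,
\[
\Phi(\eta-\delta)+\Phi(\eta+\delta)\le2\Phi(\eta)+L\delta^2 .
\]
Use this in each factor of \eqref{eq:glm}, with $\eta=\langle m_j,\theta\rangle$ and $\delta=\langle m_j,u\rangle$. The terms $\pm x_j\delta$ cancel, and we get
\begin{equation}\label{eq:mid}
f(x;\theta-u)\,f(x;\theta+u)\ge e^{-u^\top Au}f(x;\theta)^2
\end{equation}
for all $x$, $\theta$ and $u$. It follows that no estimator is accurate at three nearby, equally spaced points.

\begin{lemma}\label{lem:three}
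Let $v$ be a unit vector, and let $\epsilon\ge0$ satisfy $\epsilon^2\,v^\top Av\le1$. Then, for every $\theta\in\R^d$,
\[
r_v(\theta-\epsilon v)+r_v(\theta)+r_v(\theta+\epsilon v)\ge\epsilon^2 .
\]
\end{lemma}

\begin{proof}
Fix $x$, and write $t=\langle v,\hat\theta(x)-\theta\rangle$, $f_0=f(x;\theta)$ and $f_\pm=f(x;\theta\pm\epsilon v)$. Since $e<4$, inequality \eqref{eq:mid} gives $2\sqrt{f_-f_+}\ge f_0$. By the arithmetic--geometric mean inequality,
\begin{align*}
(t+\epsilon)^2f_-+(t-\epsilon)^2f_+&\ge2\,|\epsilon^2-t^2|\sqrt{f_-f_+}\\
&\ge(\epsilon^2-t^2)f_0 .
\end{align*}
Add $t^2f_0$ to both sides and integrate over $x$. The left side becomes the sum of the three risks, and the right side becomes $\epsilon^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Let $v_1,\dots,v_d$ be an orthonormal eigenbasis of $A$, with eigenvalues $a_i\ge0$, so that $T=\sum_i1/a_i$. Choose $\epsilon_i\ge0$ with
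\begin{equation}\label{eq:eps}
a_i\epsilon_i^2\le1\ \text{ for all } i,\qquad\sum_{i=1}^d\epsilon_i^2=\min(T,1).
\end{equation}
If $T<\infty$, take $\epsilon_i^2=1/(a_i\max(T,1))$. If $T=\infty$, take $\epsilon_i=1$ for one index with $a_i=0$, and $\epsilon_i=0$ for the others.

Let $\theta=\sum_iK_i\epsilon_iv_i$, where $K_1,\dots,K_d$ are independent and uniform on $\{-1,0,1\}$. By \eqref{eq:eps}, this point always lies in the unit ball. Conditionally on $(K_j)_{j\ne i}$, the mean of $r_{v_i}(\theta)$ is one third of a sum of the form in Lemma~\ref{lem:three}, and so is at least $\epsilon_i^2/3$. The worst-case risk of $\hat\theta$ over the ball is therefore at least
\begin{align*}
\E_K\,\E_\theta\|\hat\theta(X)-\theta\|_2^2&=\sum_{i=1}^d\E_K\,r_{v_i}(\theta)\\
&\ge\frac13\sum_{i=1}^d\epsilon_i^2=\frac13\min(T,1).
\end{align*}
Since $\hat\theta$ was arbitrary, the theorem follows. \hfill$\square$

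\subsection{Remarks}\label{subsec:remarks}

First, the model entered the proof only through \eqref{eq:mid}. The bound $R^*\ge\frac13\min(\tr(A^{-1}),1)$ therefore holds for any family of densities and any positive semidefinite $A$ satisfying that inequality. For example, let the $j$th factor of \eqref{eq:glm} have its own $h_j$, $\Phi_j$ and $s_j(\sigma)$, with $\Phi_j''\le L_j$. The same computation gives \eqref{eq:mid} whenever
\[
A\succeq\sum_{j=1}^n\frac{L_j}{s_j(\sigma)}\,m_jm_j^\top .
\]
Taking $L_j=L$ and $A=LM^\top M/\min_js_j(\sigma)$ recovers the bound for heterogeneous models in \cite[Section II-C]{LC}.

Second, Lee and Courtade observe that their argument also bounds an entropic loss, in the coordinates $\theta_i=\langle v_i,\theta\rangle$ and $\hat\theta_i=\langle v_i,\hat\theta\rangle$. This refinement follows from \eqref{eq:mid} and \eqref{eq:eps} as well. Write $P_\theta$ for the law with density $f(\cdot;\theta)$, and $D$ for relative entropy. Jensen's inequality and \eqref{eq:mid} give
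\[
D(P_\theta\|P_{\theta-u})\le\log\int\frac{f(x;\theta)^2}{f(x;\theta-u)}\,d\lambda^n(x)\le u^\top Au,
\]
where the integral is over the common support of the densities. Now let the $\theta_i$ be independent and uniform on $[-\epsilon_i,\epsilon_i]$, which defines a prior on the unit ball. Then
\begin{align*}
I(\theta_i;\hat\theta_i)&\le I\big(\theta_i;X\,\big|\,(\theta_j)_{j\ne i}\big)\\
&\le\E\,D(P_\theta\|P_{\theta-\theta_iv_i})\le a_i\,\E\,\theta_i^2\le\tfrac13 .
\end{align*}
The first step uses data processing and independence. The second holds because mutual information is at most the average divergence to any reference law that does not depend on $\theta_i$. With $\mathsf h$ denoting differential entropy, we have $\mathsf h(\theta_i)=\log(2\epsilon_i)$, and hence
\[
\sum_{i=1}^de^{2\mathsf h(\theta_i|\hat\theta_i)}\ge4e^{-2/3}\sum_{i=1}^d\epsilon_i^2\ge2\min(T,1)
\]
for every estimator, where terms with $\epsilon_i=0$ are read as zero. This is the entropic inequality of \cite[Section II-C]{LC}.

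\end{document}
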